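\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\card}{\operatorname{card}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\An}{\operatorname{An}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\FC}{\mathcal F(\mathcal C)}
\newcommand{\one}{\mathbf 1}
\begin{document}

\title{A short proof of uniqueness and exponential mixing for low temperature
polygonal Markov fields in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract:}
{\it Schreiber (2005) showed that at low temperature the length-interacting
polygonal Markov field has exactly one thermodynamic limit without infinite
contours, and that this limit is the equilibrium of a reversible contour
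dynamics which mixes exponentially in space and time. We give a short
self-contained proof. Its quantitative part consists of two geometric series,
one over the edges of a contour and one over the members of an ancestor chain.
These replace the random walk representation of contours and the theory of
dominating branching processes, and they give the explicit range $\beta\ge4$.}

\paragraph{Keywords:}
{\it Polygonal Markov fields, contour dynamics, thermodynamic limit,
exponential mixing, Crofton formula}

\paragraph{MSC: 60D05, 60K35, 82B21}

\section{Introduction}

Polygonal Markov fields go back to Arak (1982) and Arak \& Surgailis (1989).
Their realisations belong to the family $\Gamma$ of locally finite graphs in
$\R^2$ with straight edges such that
\begin{description}
\item{\bf (P1)} edges meet only at common endpoints,
\item{\bf (P2)} every vertex has degree $2$,
\item{\bf (P3)} distinct edges lie on distinct lines.
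\end{description}
A member of $\Gamma$ consisting of one closed polygon is a {\it contour}. We
write $\CC$ for the set of contours, $\CC_D$ for those contained in $D$, and
$\FC\subseteq\Gamma$ for the configurations all of whose components are
contours. Length is denoted by $|\cdot|$, and $B(x,r)$ is a closed disk. All
sets and functions below are assumed measurable.

Parametrise lines by their normal direction $\phi\in[0,\pi)$ and their signed
distance $\rho$ from the origin, and let $\mu=d\phi\,d\rho$. Let
$\Gamma(l_1,\dots,l_n)$ consist of the configurations in $\FC$ with exactly
$n$ edges, one on each $l_i$, and put
\begin{equation}\label{M}
M(G):=\sum_{n\ge0}\frac1{n!}\int\card\bigl(G\cap\Gamma(l_1,\dots,l_n)\bigr)\,
\mu(dl_1)\cdots\mu(dl_n).
\end{equation}
The length-interacting field $\mathcal A^{[\beta]}_D$ with empty boundary
condition in a bounded open set $D$ has law proportional to
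$e^{-(2+\beta)|\gamma|}M(d\gamma)$ on $\{\gamma\subseteq D\}$. This is the
usual definition, with the expectation over the Poisson line process written
as a series.

For large $\beta$, thermodynamic limits were constructed by Surgailis (1991)
and spontaneous magnetisation was proved by Nicholls (2001). Schreiber (2005,
Theorem 4 and Corollary 4) identified the only limit without infinite contours
as the equilibrium of an exponentially mixing birth and death process. This is
the main infinite-volume result of that paper, and further work is built on it,
see Schreiber (2006, 2008). His proof represents the contour measure by a
killed random walk with a loop-closing half-line. It then appeals to the theory
of Fern\'andez, Ferrari \& Garcia (1998, 2001, 2002), in which clans of
ancestors are dominated by multitype branching processes. Fern\'andez, Groisman
\& Saglietti (2016) treat general gases by that theory. Disagreement
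percolation, as in Betsch \& Last (2023), is another route to uniqueness, but
it also needs a contour estimate and it does not address the dynamics.

The purpose of this paper is to prove Schreiber's result, stated as
Theorem~\ref{MAIN} below, without these tools. The graphical construction is
kept, because the theorem is a statement about it. We root a contour at an edge
where it hits an obstacle and then forget that it has to close. This gives at
once a bound proportional to the length of the obstacle. Such a bound can be
iterated along an ancestor chain, and the expected number of chains is an exact
integral, so no dominating process has to be built. Reversibility, the Gibbs
property, uniqueness and mixing then all follow by deleting a part of one
Poisson process.

Several ideas are borrowed. Summing over contours edge by edge is the Peierls
argument, adapted to this model by Nicholls and Schreiber. The graphical
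construction, the use of length to measure the influence of a contour, and the
principle that small clans imply uniqueness and mixing are due to Fern\'andez,
Ferrari \& Garcia. The construction with a forbidden region appears in
Schreiber (2006). First moment path counting is standard in continuum
percolation, see Meester \& Roy (1996), and our exponential weight is of the
kind used by Koteck\'y \& Preiss (1986). No theorem from these works is assumed.

Besides basic facts on Poisson and Markov jump processes we use two classical
tools. The first is Crofton's formulae. For a fixed line $l$, the image of
$\mu$ under $l'\mapsto l\cap l'$ is twice the length measure on $l$. For a
compact convex set $K$ with area $A(K)$ and perimeter $\per(K)$,
\begin{equation}\label{CROFTON}
\mu\{l: l\cap K\ne\emptyset\}=\per(K),\qquad \int|l\cap K|\,\mu(dl)=\pi A(K),
\end{equation}
the perimeter of a segment being twice its length. The second is Mecke's
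formula: for a Poisson process of intensity $\nu$, the expected sum of
$f\ge0$ over $k$-tuples of distinct points equals $\int f\,d\nu^k$, see Last
\& Penrose (2017), Theorem 4.4.

Sections \ref{FIN} and \ref{TD} describe the dynamics and the Gibbs measures.
The theorem is stated in Section \ref{GC} and proved in Section \ref{PR}.

\section{Finite volume dynamics}\label{FIN}

The {\it free contour measure} on $\CC$ is
$\Theta(d\theta):=e^{-(2+\beta)|\theta|}M(d\theta)$. For $S\subseteq\CC$ with
$\Theta(S)<\infty$, let $P_S$ be the law of the Poisson process of intensity
$\Theta$ on $S$, conditioned on its contours being disjoint. Thus $P_S$ gives
to $\{\theta_1,\dots,\theta_k\}\subseteq S$ the weight
\begin{equation}\label{PS}
\frac1{Z_S\,k!}\,\one\{\theta_1,\dots,\theta_k\mbox{ are disjoint}\}\,
\Theta(d\theta_1)\cdots\Theta(d\theta_k).
\end{equation}

The lines in (\ref{M}) can be sorted into groups of sizes $n_1,\dots,n_k$ in
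$n!/(n_1!\cdots n_k!)$ ways, and coincidences between lines form a null set.
So sorting the lines splits (\ref{M}) into a product of series of the same
form. We call this the {\it splitting rule}. Sorting by contours shows that
$\mathcal A_D^{[\beta]}$ has law $P_{\CC_D}$ whenever $\Theta(\CC_D)<\infty$.

The contour dynamics on $S$ moves from a finite configuration $\eta$ as follows.
\begin{description}
\item{\bf (C:birth)} Contours $\theta\in S$ are proposed at rate
$\Theta(d\theta)$, and $\theta$ is added if $\theta\cap\eta=\emptyset$.
\item{\bf (C:death)} Every contour of $\eta$ is removed at rate $1$.
\end{description}

\begin{proposition}\label{REV}
If $\Theta(S)<\infty$, then $P_S$ is reversible for {\bf (C)} and is its only
invariant law.
\end{proposition}
Indeed, by (\ref{PS}), detailed balance between $k$ and $k+1$ contours is the
identity $1/k!=(k+1)/(k+1)!$. For uniqueness, give every proposal an
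exponential lifetime and run two copies with the same proposals. The number of
living proposals is an $M/M/\infty$ queue, so it vanishes at arbitrarily late
times. At such a time after the death of all initial contours both copies are
empty, and they agree from then on.

\section{Thermodynamic limit}\label{TD}

Let $U$ be the interior of a smooth simple closed curve. The {\it trace}
$\gamma\wedge\partial U$ of $\gamma\in\Gamma$ lists the points where $\gamma$
crosses $\partial U$, with the directions of crossing. It is defined when no
vertex lies on $\partial U$ and no edge is tangent to it. For a trace $\tau$
define $M_U(\cdot\,|\tau)$ by (\ref{M}), with $\Gamma(l_1,\dots,l_n)$ replaced
by the set of restrictions $\gamma\cap U$ of those $\gamma\in\Gamma$ which have
trace $\tau$ and exactly $n$ edges contained in $U$, one on each $l_i$. The
Gibbs kernel of the model is
$$
Q_U(d\delta\,|\tau):=Z_U(\tau)^{-1}e^{-(2+\beta)|\delta|}M_U(d\delta\,|\tau),
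$$
where $Z_U(\tau)$ normalises. A law on $\Gamma$ is a {\it thermodynamic limit}
if for every $U$ the trace and the kernel are a.s.\ defined and
\begin{equation}\label{DLR}
\PP(\gamma\cap U\in\cdot\mid\gamma\wedge\partial U)
=Q_U(\cdot\mid\gamma\wedge\partial U).
\end{equation}
The set of these laws is denoted by $\mathcal G(\mathcal A^{[\beta]})$.

\begin{proposition}\label{SPLIT}
Let $D\supseteq\overline U$ be bounded and open, with $\Theta(\CC_D)<\infty$.
\begin{enumerate}
\item[(a)] The field $\mathcal A_D^{[\beta]}$ satisfies (\ref{DLR}).
\item[(b)] Under $Q_U(\cdot\,|\tau)$, given the union $b$ of the arcs which
reach $\partial U$, the remaining contours have law $P_S$ with
$S=\{\theta\in\CC_U:\theta\cap b=\emptyset\}$.
\end{enumerate}
\end{proposition}
Both parts are instances of the splitting rule. For (a), sort the lines
according to whether their edges cross $\partial U$, lie inside it or lie
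outside it; tangencies and vertices on $\partial U$ have measure zero. Fix the
first group and the trace $\tau$ which it carries. For almost all remaining
lines any inner part $\delta$ fits any outer part, since both continue the same
edges across $\partial U$. Lengths add, so the weight is
$e^{-(2+\beta)|\delta|}M_U(d\delta\,|\tau)$ times a factor not involving
$\delta$. For (b), sort the lines into those of $b$ and those of the individual
contours. The weight is then a factor depending on $b$ times (\ref{PS}).

\section{Graphical construction and exponential mixing}\label{GC}

All the geometry we need is in the following estimate.

\begin{lemma}\label{CONTOUR}
Let $N_K(\theta)$ be the number of edges of $\theta$ which meet a compact
convex set $K$. Then
\begin{equation}\label{CONVEX}
\int_\CC N_K(\theta)\,e^{-5|\theta|}M(d\theta)\le8\pi A(K)+\tfrac85\per(K).
\end{equation}
Moreover, for every contour $\sigma$,
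\begin{equation}\label{CROSS}
\int_\CC\one\{\theta\cap\sigma\ne\emptyset\}\,e^{-5|\theta|}M(d\theta)
\le\tfrac85|\sigma|.
\end{equation}
\end{lemma}

Let $\Pi$ be the Poisson process on $\CC\times\R\times(0,\infty)$ with
intensity $\Theta(d\theta)\,ds\,e^{-u}du$. Its points $p=(\theta,s,u)$ are
called {\it instances}. The instance $p$ is born at time $s$, is alive during
$[s,s+u)$, and has {\it base} $\theta\times\{s\}$. Space-time $\R^2\times\R$
carries the distance $|z-z'|+|s-s'|$.

A {\it parent} of $p$ is an instance born before $s$ and alive at $s$ whose
contour meets $\theta$. The {\it clan} of $p$ consists of $p$, its parents,
their parents, and so on. For $B\subseteq\R^2$ and $I\subseteq\R$ let
$\An(B,I)$ be the union of the clans of the instances which meet $B$ and are
alive at some time in $I$. Schreiber's hypothesis is that clans are finite and
that their size has an exponential tail, size being measured by the diameter of
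the clan of a unit disk (Schreiber (2006), Subsection 1.2). We need it only in
the following form.
\begin{description}
\item{\bf (H)} The set $\An(B(0,1),\{0\})$ is a.s.\ finite. For some $C,c>0$
and all $R>0$, the probability that one of its bases reaches farther than $R$
from the space-time origin is at most $Ce^{-cR}$.
\end{description}

\begin{lemma}\label{CLAN}
Condition {\bf (H)} holds for all $\beta\ge4$, with $c=1/5$.
\end{lemma}

When all clans are finite, we {\it trim} $\Pi$ by the recursive rule that an
instance is accepted if and only if none of its parents is accepted. Let
$\gamma_s$ be the collection of accepted contours alive at time $s$. Let
$\Im_{B\times I}$ be the $\sigma$-field generated by the contours of $\gamma_s$
which meet $B$, for $s\in I$. For two $\sigma$-fields put
$$
\alpha(\Im_1,\Im_2):=\sup_{E_1\in\Im_1,\,E_2\in\Im_2}
|\PP(E_1\cap E_2)-\PP(E_1)\PP(E_2)|.
$$

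\begin{theorem}\label{MAIN}
Let $\beta\ge4$ or, more generally, let $\beta$ be any value for which
{\bf (H)} holds. Then, with constants $C,c>0$ depending only on $\beta$,
\begin{enumerate}
\item $(\gamma_s)_{s\in\R}$ is a well-defined, stationary and reversible
process with values in $\FC$;
\item the law of $\gamma_0$ is isometry invariant, belongs to
$\mathcal G(\mathcal A^{[\beta]})$, and is the only element of
$\mathcal G(\mathcal A^{[\beta]})$ concentrated on $\FC$;
\item $(\gamma_s)$ is Markov, and its generator is that of {\bf (C)} in the
whole plane,
$$
LF(\eta)=\int_{\theta\cap\eta=\emptyset}[F(\eta\cup\{\theta\})-F(\eta)]\,
\Theta(d\theta)+\sum_{\theta\in\eta}[F(\eta\setminus\{\theta\})-F(\eta)],
$$
for bounded $F$ depending only on $\eta\cap B$ with $B$ bounded;
\item for all $x,y\in\R^2$ and compact intervals $I,J$,
$$
\alpha(\Im_{B(x,1)\times I},\Im_{B(y,1)\times J})
\le C(1+|I\cap J|)\,e^{-2c[|x-y|+\dist(I,J)]},
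$$
which is at most $e^{-c[|x-y|+\dist(I,J)]}$ once $|x-y|$ is large enough;
\item $\gamma_0$ is exponentially $\alpha$-mixing: if each of $B_1,B_2$ is
covered by $n$ unit disks centred in it, then
$\alpha(\Im_{B_1\times\{0\}},\Im_{B_2\times\{0\}})\le Cn\,e^{-c\dist(B_1,B_2)}$.
\end{enumerate}
\end{theorem}

Two comments relate this to the wording of Schreiber (2005). First, the
restriction $\theta\cap\eta=\emptyset$ is absent from the generator printed in
the arXiv version, but it is part of the dynamics {\bf (C)} which that formula
describes.

Second, the original statement does not say what ``large enough'' in item 4 may
depend on. The mixing bound of Fern\'andez, Ferrari \& Garcia (2001) has a
prefactor which grows with the two windows, and we read the statement
accordingly. Our threshold is $c^{-1}\log[C(1+|I\cap J|)]$, so it involves only
the overlap of the intervals. We do not claim uniformity in the overlap. For
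our $\sigma$-fields, which record whole contours and so contain those generated
by the sets $\gamma_s\cap B$, such uniformity is false. Indeed, the event that
a contour meeting both disks is accepted during $(0,T]$ belongs to both
$\sigma$-fields when $I=J=[0,T]$. Its probability grows continuously from $0$
and tends to $1$ by ergodicity, so $\alpha=1/4$ for some $T$.

\section{Proofs}\label{PR}

\subsection{Proof of Lemma \ref{CONTOUR}}

Fix an orientation of every line. The left side of (\ref{CONVEX}) counts
contours with a marked edge meeting $K$. Go round such a contour, starting
along the marked edge in the direction of its line, and list the lines in the
order $l_1,\dots,l_n$ in which they occur. This selects one of the $n!$
orderings and so cancels the factorial in (\ref{M}). The list determines the
marked contour, whose vertices are $v_i=l_i\cap l_{i+1}$, with $l_{n+1}=l_1$.

The vertex $v_1$ lies on the chord $l_1\cap K$ or ahead of it on $l_1$, and
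$$
|\theta|\ge\dist(v_1,l_1\cap K)+\sum_{i=2}^{n-1}|v_i-v_{i-1}|.
$$
Drop all other constraints and integrate out $l_n,l_{n-1},\dots,l_1$ in this
order, using Crofton's formulae. Each of $l_n,\dots,l_3$ contributes
$2\int_\R e^{-5|t|}dt=4/5$. The line $l_2$ contributes $2(|l_1\cap K|+1/5)$.
By (\ref{CROFTON}) the total is at most
$$
\sum_{n\ge3}\left(\tfrac45\right)^{n-2}\cdot
2\left(\pi A(K)+\tfrac15\per(K)\right)=8\pi A(K)+\tfrac85\per(K).
$$

Summing (\ref{CONVEX}) over the edges $K$ of $\sigma$ gives the bound
$\frac{16}5|\sigma|$. If $\theta$ meets $\sigma$, then at least two pairs of
edges meet, for otherwise the two closed curves would have a single common
point and would cross there transversally. This proves (\ref{CROSS}).
\hfill$\Box$

\subsection{Proof of Lemma \ref{CLAN}}

Call a sequence of instances $p_i=(\theta_i,s_i,u_i)$, $0\le i\le k$, a
{\it chain} if $p_0$ meets $B(0,1)$ and is alive at time $0$, and each further
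$p_i$ is a parent of $p_{i-1}$. The members of $\An(B(0,1),\{0\})$ are the last
terms of chains. Put
$$
m_k:=\E\sum_{\text{chains }(p_0,\dots,p_k)}
\exp\Bigl(\tfrac15\bigl(|s_k|+|\theta_0|+\dots+|\theta_k|\bigr)
+\tfrac45|\theta_k|\Bigr).
$$
Birth times strictly decrease along a chain. Its terms are therefore distinct,
and Mecke's formula applies. Write $|s_k|=t_0+\dots+t_k$, where
$t_i=s_{i-1}-s_i$ and $s_{-1}=0$. The only condition on $u_i$ is $u_i>t_i$, so
each pair $(t_i,u_i)$ contributes $\int_0^\infty e^{t/5}e^{-t}dt=5/4$. Hence
$$
m_k=\left(\tfrac54\right)^{k+1}\int
e^{(|\theta_0|+\dots+|\theta_{k-1}|)/5}\,e^{|\theta_k|}\,
\Theta(d\theta_0)\cdots\Theta(d\theta_k),
$$
where $\theta_0$ meets $B(0,1)$ and consecutive contours meet.

For $\beta\ge4$ we have
$e^{|\theta|}\Theta(d\theta)\le e^{-5|\theta|}M(d\theta)$, so $m_0<\infty$ by
(\ref{CONVEX}). By (\ref{CROSS}) and the inequality $t\le e^{t-1}$,
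$$
\tfrac54\int_{\theta_k\cap\theta_{k-1}\ne\emptyset}e^{|\theta_k|}\,
\Theta(d\theta_k)\le2|\theta_{k-1}|\le\frac5{2e}\,e^{4|\theta_{k-1}|/5}.
$$
Thus $m_k\le\frac5{2e}m_{k-1}$. Since $5<2e$, the sum $m:=\sum_km_k$ is finite.

Every chain has weight at least $1$, so there are a.s.\ finitely many chains.
The base of $p_k$ lies within distance $1+|s_k|+\sum_i|\theta_i|$ of the
origin. By Markov's inequality, some base reaches farther than $R$ with
probability at most $m\,e^{-(R-1)/5}$. \hfill$\Box$

\subsection{Proof of Theorem \ref{MAIN}}

By Lemma \ref{CLAN} we may assume {\bf (H)}. The number of instances alive at
time $0$ and meeting $B(0,1)$ is Poisson and a.s.\ finite. Hence
$\Theta\{\theta:\theta\cap B\ne\emptyset\}<\infty$ for every bounded $B$, and
only finitely many instances visit a bounded space-time window. Every instance
meets a disk $B(x,1)$ with $x\in\mathbb Z^2$ and is alive at a rational time.
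So a.s.\ all clans are finite, and so is $\An(B,I)$ for all bounded $B,I$.

Trimming is therefore well defined, for $\Pi$ and for every subset of $\Pi$.
Accepted contours alive at the same time are disjoint, and a.s.\ no two
instances share a line, so $\gamma_s\in\FC$. Time shifts and planar isometries
preserve the law of $\Pi$ and commute with trimming. This gives stationarity
and isometry invariance. Induction in the order of birth gives the locality
property on which the rest of the proof is based.
\begin{description}
\item{\bf (L)} If $\An(B,I)\subseteq\Pi'\subseteq\Pi$, then trimming $\Pi'$ and
trimming $\Pi$ produce the same contours meeting $B$ at all times in $I$.
\end{description}
For $S\subseteq\CC$ let $(\gamma^S_s)$ be the process obtained by trimming the
instances whose contours belong to $S$.

\paragraph{Markov property and generator.}
To start the dynamics from $\eta\in\FC$, accept the contours of $\eta$, give
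them independent exponential lifetimes, and apply the acceptance rule to the
instances born after time $0$. The recursion terminates because clans are
finite. Both here and in the stationary construction, $\gamma_s$ is determined
by the births and deaths up to time $s$. Given these, the residual lifetimes
are independent exponentials and the later births are Poisson. Rejected
instances influence nothing, so the future is the dynamics started from
$\gamma_s$. This is the Markov property, and it holds for $\gamma^S$ too.

Start from $\eta$, and let $F$ and $B$ be as in item 3. Summing the jumps of
$F(\gamma_s)$ and replacing births and deaths by their intensities, we get
$$
\E F(\gamma_h)-F(\eta)=\int_0^h\E\,LF(\gamma_s)\,ds.
$$
In each bounded set nothing changes for a positive time, so
$LF(\gamma_s)\to LF(\eta)$ a.s.\ as $s\downarrow0$, by dominated convergence in
$\theta$. For $s\le1$, $|LF(\gamma_s)|$ is at most a constant times one plus
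the number of births meeting $B$ during $(0,1]$, which is integrable. Dividing
by $h$ and letting $h\downarrow0$ proves item 3.

\paragraph{Reversibility and the Gibbs property.}
If $\Theta(S)<\infty$, then $\gamma^S$ is a stationary version of {\bf (C)}.
By Proposition \ref{REV} it is reversible, and
\begin{equation}\label{LAW}
\gamma^S_0\mbox{ has law }P_S.
\end{equation}
Let $U_n$ be the open disk of radius $n$ about the origin and take
$S=\CC_{U_n}$. By {\bf (L)}, in any bounded space-time window $\gamma^S$ a.s.\
coincides with $\gamma$ for all large $n$. The laws in that window thus
converge in total variation. Invariance under time reversal passes to the
limit, and so does (\ref{DLR}), which holds for large $n$ by Proposition
\ref{SPLIT}(a).

\paragraph{Uniqueness.}
Let $\eta$ be independent of $\Pi$, with a law in
$\mathcal G(\mathcal A^{[\beta]})$ concentrated on $\FC$. Let $\eta_n$ consist
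of its contours contained in $U_n$, let $b_n$ be the rest of $\eta\cap U_n$,
and put
$$
S_n:=\{\theta\in\CC_{U_n}:\theta\cap b_n=\emptyset\}.
$$
Given $b_n$, both $\eta_n$ and $\gamma_0^{S_n}$ have law $P_{S_n}$, by
Proposition \ref{SPLIT}(b) and (\ref{LAW}). So they have the same law.

A bounded set meets finitely many contours of $\eta$, and each of them is
bounded. Hence it misses $b_n$ for all large $n$. For bounded $B$ this has two
consequences. First, $\eta_n\cap B=\eta\cap B$ eventually. Second, $S_n$
eventually contains the finitely many contours of $\An(B,\{0\})$, and then
$\gamma_0^{S_n}\cap B=\gamma_0\cap B$ by {\bf (L)}. Thus $\eta\cap B$ and
$\gamma_0\cap B$ have the same law for every bounded $B$. Items 1 and 2 are
proved.

\paragraph{Mixing.}
Below, $C$ and $c$ may change from line to line. We first note that the tail
bound in {\bf (H)} also holds for $\An(B(0,1),[0,1])$. Call an instance
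{\it bad} if it meets $B(0,1)$ and a base in its clan reaches farther than $R$
from the origin. Bad instances alive at time $0$ are covered by {\bf (H)}.
Whether an instance is the first bad one born in $(0,1]$ does not depend on its
own lifetime. So if there is such an instance, it is alive at time $1$ with
conditional probability at least $1/e$. By {\bf (H)} shifted to time $1$, the
probability that there is one is at most $e\cdot Ce^{-c(R-1)}$, as required.

Put $d:=|x-y|+\dist(I,J)$; we may assume $d>0$. Let $\Pi_1$ consist of the
instances all of whose base points are strictly closer to $\{x\}\times I$ than
to $\{y\}\times J$, and define $\Pi_2$ symmetrically. These are restrictions of
$\Pi$ to disjoint deterministic sets, so they are independent. Set
$$
\varepsilon_1:=\PP\bigl(\An(B(x,1),I)\not\subseteq\Pi_1\bigr),\qquad
\varepsilon_2:=\PP\bigl(\An(B(y,1),J)\not\subseteq\Pi_2\bigr).
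$$
By {\bf (L)}, an event in the $i$-th $\sigma$-field of item 4 differs with
probability at most $\varepsilon_i$ from the same event for the trimmed
$\Pi_i$. Therefore $\alpha\le2(\varepsilon_1+\varepsilon_2)$.

Cover $I$ by the intervals $[t_k,t_k+1]$, where $t_k=\min I+k\in I$. Let
$d_k:=|x-y|+\dist(t_k,J)$. An instance whose base lies within $d_k/3$ of
$(x,t_k)$ belongs to $\Pi_1$. At most $1+|I\cap J|$ of the $t_k$ lie in $J$,
and on either side of $J$ the numbers $d_k\ge d$ increase in unit steps. Hence
$$
\varepsilon_1\le C\sum_ke^{-cd_k/3}\le C(1+|I\cap J|)\,e^{-cd/3}.
$$
The same bound holds for $\varepsilon_2$, which proves item 4.

For item 5 define $\Pi_1,\Pi_2$ in the same way from $B_1\times\{0\}$ and
$B_2\times\{0\}$. Applying {\bf (H)} to each covering disk gives
$\varepsilon_i\le Cn\,e^{-c\dist(B_1,B_2)/3}$, and we conclude as before.
\hfill$\Box$

\paragraph{References}
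\begin{description}
\item{\sc Arak, T.} (1982) On Markovian random fields with finite number of
values, {\it 4th USSR-Japan Symposium on Probability Theory and Mathematical
Statistics, Abstracts of Communications}, Tbilisi.
\item{\sc Arak, T., Surgailis, D.} (1989) Markov fields with polygonal
realizations, {\it Probab. Theory Related Fields} {\bf 80}, 543--579.
\item{\sc Betsch, S., Last, G.} (2023) On the uniqueness of Gibbs distributions
with a non-negative and subcritical pair potential, {\it Ann. Inst. H.
Poincar\'e Probab. Statist.} {\bf 59}; arXiv:2108.06303.
\item{\sc Fern\'andez, R., Ferrari, P., Garcia, N.} (1998) Measures on contour,
polymer or animal models. A probabilistic approach, {\it Markov Process.
Related Fields} {\bf 4}, 479--497.
\item{\sc Fern\'andez, R., Ferrari, P., Garcia, N.} (2001) Loss network
representation of Peierls contours, {\it Ann. Probab.} {\bf 29}, 902--937.
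\item{\sc Fern\'andez, R., Ferrari, P., Garcia, N.} (2002) Perfect simulation
for interacting point processes, loss networks and Ising models,
{\it Stochastic Process. Appl.} {\bf 102}, 63--88.
\item{\sc Fern\'andez, R., Groisman, P., Saglietti, S.} (2016) Stability of gas
measures under perturbations and discretizations, {\it Rev. Math. Phys.}
{\bf 28}; arXiv:1508.04183.
\item{\sc Koteck\'y, R., Preiss, D.} (1986) Cluster expansion for abstract
polymer models, {\it Comm. Math. Phys.} {\bf 103}, 491--498.
\item{\sc Last, G., Penrose, M.} (2017) {\it Lectures on the Poisson Process},
Cambridge University Press.
\item{\sc Meester, R., Roy, R.} (1996) {\it Continuum Percolation}, Cambridge
University Press.
\item{\sc Nicholls, G.K.} (2001) Spontaneous magnetization in the plane,
{\it J. Stat. Phys.} {\bf 102}, 1229--1251.
\item{\sc Schreiber, T.} (2005) Random dynamics and thermodynamic limits for
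polygonal Markov fields in the plane, {\it Adv. Appl. Probab.} {\bf 37},
884--907; arXiv:math/0501228.
\item{\sc Schreiber, T.} (2006) Dobrushin-Koteck\'y-Shlosman theorem for
polygonal Markov fields in the plane, {\it J. Stat. Phys.} {\bf 123};
arXiv:math-ph/0411064.
\item{\sc Schreiber, T.} (2008) Non-homogeneous polygonal Markov fields in the
plane: graphical representations and geometry of higher order correlations,
arXiv:0802.2115.
\item{\sc Surgailis, D.} (1991) The thermodynamic limit of polygonal models,
{\it Acta Appl. Math.} {\bf 22}, 77--102.
\end{description}

\end{document}
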